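\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]
\newcommand{\mc}{-\!\!\circ\!\!-}
\newcommand{\CW}{C_{\mathrm W}}
\newcommand{\CP}{C_{\mathrm P}}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{Multiterminal Secret Key Capacity with a Wiretapper:\\ When the Private Key Bound Is Tight and How Far It Can Fail}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Target terminals, aided by helpers, wish to agree on a secret key by public discussion, while a wiretapper holds side information about their source. The standard upper bound on the key rate, due to Csisz\'ar and Narayan, is the private key capacity. We determine when this bound is tight. If the source and the side information form a Markov random field on a given graph, then, apart from two trivial cases, the bound is attained for every such field if and only if some target can be reached from the wiretapper only through all the other targets. In particular, for two targets and any number of helpers, the capacity is a minimum cut of conditional mutual informations whenever the wiretapper sees a noisy version of one target's observation. We also measure the failure of the bound. With \(k\) targets and a wiretapper behind one of them, the worst-case ratio of the capacity to the bound is exactly \(1/(k-1)\), and we find this ratio for every tree. Finally, we show that bipartitions give no approximation to the capacity in general. Three terminals without helpers can have arbitrarily large two-party key capacity across every bipartition, while their joint key capacity is at most eight bits.
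\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that \(m\) terminals and a wiretapper observe independent repetitions of finite-valued random variables (rvs) \(X_1,\ldots,X_m\) and \(Z\), respectively. The terminals talk over an authenticated public channel. Those in a target set \(A\) want a common key that is hidden from the wiretapper, and the others are helpers. The largest possible key rate is the \emph{wiretap secret key capacity} \(\CW(A)\).

When \(Z\) is constant, the problem is well understood. Csisz\'ar and Narayan \cite{CN} expressed the capacity as a linear program over fractional partitions of the terminals. Chan and Zheng \cite{ChanZheng} showed that ordinary partitions suffice when there are no helpers. Pathegama and Bhattacharya \cite{PB} recently proved that they suffice for every source exactly when \(|A|\in\{2,m-2,m-1,m\}\), and studied the optimal partitions for Markov random fields.

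Much less is known when \(Z\) is not constant. For two terminals, Maurer \cite{Maurer} and Ahlswede and Csisz\'ar \cite{AC} proved the upper bound \(I(X_1\wedge X_2|Z)\) and showed that it is tight if \(Z\mc X_1\mc X_2\). The multiterminal form of this bound is the \emph{private key capacity} \(\CP(A)\), which is the capacity when \(Z\) is also given to every terminal \cite{CN}. Gohari and Anantharam \cite{GA} refined it with an auxiliary variable. With many terminals, \(\CW(A)\) has been found for special sources, such as pairwise independent networks on trees \cite{PS,VCKZ}.

We ask: \emph{where must the wiretapper and the targets be located for the bound \(\CP(A)\) to be the capacity of every source, and how wrong can the bound be otherwise?} Locations are described by a graph on which \((X_1,\ldots,X_m,Z)\) is a Markov random field. The Markov chain of \cite{Maurer,AC} is the case of a path on three vertices.

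We answer the first question for all graphs. Equality always holds if and only if the targets lie in series as seen from the wiretapper (Theorem~\ref{thm:tight}). This gives a single-letter wiretap capacity with any number of arbitrarily correlated helpers. For the second question, we show that the bound is correct within a constant factor exactly when a single terminal stands between the wiretapper and the targets (Theorem~\ref{thm:ratio}). We find the best factor for all trees, and for unrestricted sources with a wiretapper behind a target.

One might hope to repair the bound by using, across each bipartition of the terminals, the true two-party capacity. Theorem~\ref{thm:cuts} shows that this gives no approximation at all, even for three terminals that are all targets. Without a wiretapper, bipartitions determine the capacity of three terminals within a factor of two. The same example shows that the single-letter bound of \cite{GA} can be too large by an unbounded factor. The example differs in kind from multipartite bound information \cite{ACM}, where the key is obstructed by a bipartition of zero capacity.

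Our achievability proof selects communication rates by Frank's sandwich theorem \cite{Frank}, and yields the capacity region for simultaneous keys between one terminal and all the others (Theorem~\ref{thm:region}). Without a wiretapper, cut-set regions of this kind are due to Zhang, Liang, Lai and Shamai \cite{ZLLS}. Related minimum-cut formulas occur in assisted entanglement distillation \cite{HOW,DH}.

The converses use a wiretapper who knows a short list containing the true source symbol. After the discussion, we divide the time instants into two classes. Where the discussion has revealed much, the wiretapper can decode. Elsewhere, the terminals have said too little to agree on a key. This division adapts the decomposition of a distribution into fixed and blockwise dense coordinates from communication complexity \cite{GLMWZ,GPW}. The three-terminal example also uses Gowers's mixing estimate for quasirandom groups \cite{Gowers}.

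\subsection*{Layout of this paper}
Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:ach} contains the achievability proofs. Section~\ref{sec:list} develops the converse method, which is applied to graphs in Section~\ref{sec:graphs} and to bipartitions in Section~\ref{sec:cuts}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Logarithms are to base two. For \(T\subseteq[m]\), put \(X_T=(X_i:i\in T)\), \(T^c=[m]\setminus T\), and \(r(T)=\sum_{i\in T}r_i\) for a vector \(r\). We assume \(|A|\geq2\), and say that \(T\) \emph{splits} \(A\) if both \(T\) and \(T^c\) meet \(A\).

\subsection*{Keys and the private key bound}
Terminal \(i\) observes \(X_i^n\) and has independent private randomness \(U_i\). Each public message is a function of its sender's \((X_i^n,U_i)\) and of the earlier messages. The number of rounds is unrestricted, and \(\FF\) denotes the transcript.

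\begin{definition}
An rv \(K\), determined by the terminals' observations and randomness and taking values in \(\cK\), is a \emph{key} for \(A\) if each \(i\in A\) computes an estimate \(K_i\) from \((X_i^n,U_i,\FF)\) so that, as \(n\to\infty\),
\[
\Pr(K_i=K\text{ for all }i\in A)\to1,\qquad \log|\cK|-H(K|\FF,Z^n)\to0 .
\]
The supremum of \(\liminf n^{-1}\log|\cK|\) is \(\CW(A)\). It is denoted by \(\CP(A)\) when all terminals also observe \(Z^n\).
\end{definition}

Merging terminals cannot decrease either capacity, provided two targets remain. For two terminals, \(\CW\leq I(X_1\wedge X_2|J)\) for every function \(J\) of \(Z\) \cite{Maurer,AC,MW}.

Let \(\Lambda(A)\) consist of the nonnegative weights \(\lambda_B\), indexed by nonempty \(B\subseteq[m]\) with \(A\nsubseteq B\), such that \(\sum_{B\ni i}\lambda_B=1\) for every \(i\).

\begin{theorem}[Csisz\'ar and Narayan \cite{CN}]
\begin{equation}\label{eq:lp}
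\CW(A)\leq\CP(A)=\min_{\lambda\in\Lambda(A)}\Bigl[H(X_{[m]}|Z)-\sum_B\lambda_BH(X_B|X_{B^c},Z)\Bigr].
\end{equation}
\end{theorem}

The choice \(\lambda_T=\lambda_{T^c}=1\) gives the cut bound
\begin{equation}\label{eq:cut}
\CP(A)\leq c(T):=I(X_T\wedge X_{T^c}|Z)\qquad\text{whenever \(T\) splits \(A\).}
\end{equation}

\begin{lemma}\label{lem:protocol}
\begin{enumerate}[label=(\roman*)]
\item There are nonnegative functions \(g_i\) with \(\Pr(\FF=f|X_{[m]}^n=x)=\prod_ig_i(f,x_i)\). The sum of this product over \(f\) is one for all \(x\), including those outside the support of the source.
\item Every key satisfies \(H(K|X_i^n,\FF)=o(n)\) for \(i\in A\), and \(\log|\cK|\leq nH(X_{[m]}|Z)+o(n)\).
\end{enumerate}
\end{lemma}
\begin{proof}
The transcript is \(f\) exactly when each terminal's own messages are consistent with \(f\). Averaging these separate conditions over the \(U_i\) gives (i). It also shows that, given \((X_{[m]}^n,\FF)\), the \(U_i\) are independent and the law of \(U_i\) depends only on \((X_i^n,\FF)\). Hence \(K_i\mc(X_i^n,\FF)\mc K_j\) for distinct targets. By Fano's inequality,
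\[
H(K|X_i^n,\FF)\leq H(K|K_i)+H(K_i|K_j)\leq2+o(1)\log|\cK|.
\]
Secrecy gives \(\log|\cK|\leq nH(X_{[m]}|Z)+H(K|X_i^n,\FF)+o(1)\). Thus \(\log|\cK|=O(n)\), and (ii) follows.
\end{proof}

\subsection*{Markov random fields}
Let \(\cG\) be a graph on \([m]\cup W\), where \(W\) is the set of the wiretapper's vertices, and let \(Z=X_W\). Finite-valued rvs indexed by the vertices form a \emph{Markov random field} (MRF) if \(X_S\mc X_B\mc X_{S'}\) whenever \(S,B,S'\) are disjoint and every path from \(S\) to \(S'\) meets \(B\).

We assume throughout that \(A\) lies in one component \(\Gamma\) of \(\cG-W\), and that \(\Gamma\) has a neighbor in \(W\). The two excluded cases are trivial. If \(A\) meets two components, both capacities vanish by \eqref{eq:cut}. If \(\Gamma\) has no neighbor in \(W\), then \(X_\Gamma\) is independent of all other rvs, and both capacities equal the key capacity of \(X_\Gamma\) without a wiretapper.

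\subsection*{Submodularity and hashing}
\begin{theorem}[Frank \cite{Frank}]\label{thm:frank}
Let \(g\) be supermodular and \(f\) submodular on the subsets of a finite set, with \(g\leq f\) and \(g(\emptyset)=f(\emptyset)=0\). Then some vector \(r\) satisfies \(g(T)\leq r(T)\leq f(T)\) for all \(T\).
\end{theorem}

We use the Slepian--Wolf theorem in the following form \cite{Cover}. Bin the sequences \(X_i^n\), \(i\in D\), independently at random at rates \(r_i\). If \(r(T)>H(X_T|X_{D\setminus T},Y)\) for all nonempty \(T\subseteq D\), then \(X_D^n\) can be recovered from the bins and \(Y^n\) with vanishing average error probability.

The next lemma is a version of distributed leftover hashing \cite{Wull}.

\begin{lemma}\label{lem:hash}
Let \(p\) be a mass function of total mass at most one for \((Y_i)_{i\in V}\) and \(E\). Let \(h_i\) be independent uniformly random maps into sets of size \(M_i\). Put \(M_T=\prod_{i\in T}M_i\) and \(\gamma_T=\sum_e\max_yp(Y_T=y,e)\). Then the expected \(\ell_1\) distance between the mass function of \(((h_i(Y_i))_{i\in V},E)\) and the product of the uniform law with \(p_E\) is at most
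\(
\bigl(\sum_{\emptyset\neq T\subseteq V}M_T\gamma_T\bigr)^{1/2}.
\)
\end{lemma}
\begin{proof}
Two tuples that agree exactly on \(T\) have the same hash values with probability \(M_T/M_V\). Writing \(b\) for the tuple of hash values, we get
\[
M_V\,\EE\sum_b\Bigl(p(b,e)-\frac{p(e)}{M_V}\Bigr)^2\leq p(e)\sum_{T\neq\emptyset}M_T\max_yp(Y_T=y,e).
\]
Apply the Cauchy--Schwarz inequality, first over \(b\) and then over \(e\).
\end{proof}

\section{Main Results}\label{sec:main}
\begin{definition}
A terminal \(u\) \emph{screens} a terminal, or a set of terminals, if every path from \(W\) to it contains \(u\). A target is \emph{outermost} if it screens no other target. Let \(\ell\) be the number of outermost targets. Let \(\ell_0\) be the largest size of a set of targets each of which is reached from \(W\) by a path avoiding the other members of the set.
\end{definition}

\begin{theorem}[Tightness of the private key bound]\label{thm:tight}
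The equality \(\CW(A)=\CP(A)\) holds for every MRF on \(\cG\) if and only if \(\ell=1\), that is, if and only if some target is screened by all the others. In that case
\[
\CW(A)=\min_{T\text{ splits }A}I(X_T\wedge X_{T^c}|Z).
\]
\end{theorem}

Let \(\rho\) be the infimum of \(\CW(A)/\CP(A)\) over all MRFs on \(\cG\) with \(\CP(A)>0\).

\begin{theorem}[The worst-case ratio]\label{thm:ratio}
\begin{enumerate}[label=(\roman*)]
\item If no terminal screens \(A\), some MRF has \(\CW(A)=0<\CP(A)\).
\item If a terminal \(w\) screens \(A\), then \(1/(\ell+1)\leq\rho\leq1/\ell_0\). Moreover, \(\rho\geq1/\ell\) if \(w\in A\) or if \(A\) meets two components of \(\cG-w\).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sharp}
\begin{enumerate}[label=(\roman*)]
\item Over all sources with \(Z\mc X_w\mc X_{[m]\setminus\{w\}}\), the infimum of \(\CW(A)/\CP(A)\) is exactly \(1/(|A|-1)\) if \(w\in A\). It lies between \(1/(|A|+1)\) and \(1/|A|\) if \(w\notin A\).
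\item If \(\cG\) is a tree, then \(\rho=1/\ell\) when some terminal screens \(A\), and \(\rho=0\) otherwise.
\end{enumerate}
\end{corollary}

\begin{remark}
For \(|A|=2\) and \(w\in A\), Theorem~\ref{thm:tight} gives the capacity of every source in (i). Taking \(m=2\) recovers the formula of \cite{Maurer,AC}. Taking \(Z\) constant recovers the two-target case of \cite{PB}.
\end{remark}

The lower bounds come from a problem with several keys. Terminal 1 is to share a key of rate \(R_i\) with each terminal \(i\geq2\). The tuple of keys must satisfy the secrecy condition, so the keys are also nearly independent. They need not be hidden from other terminals. A helper has \(R_i=0\).

\begin{theorem}[Simultaneous keys]\label{thm:region}
If \(Z\mc X_1\mc(X_2,\ldots,X_m)\), the capacity region consists of all \(R\geq0\) with
\begin{equation}\label{eq:region}
R(T)\leq I(X_T\wedge X_{T^c}|Z)\qquad\text{for all }T\subseteq\{2,\ldots,m\}.
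\end{equation}
It is achieved without interaction and with terminal 1 silent.
\end{theorem}

Our last result shows that the obstruction to a multiterminal key need not be visible across any bipartition.

\begin{theorem}[Bipartitions do not approximate the capacity]\label{thm:cuts}
For every \(m\geq3\), every target set \(A\), and every positive integer \(\mu\), there is a finite source with \(\CW(A)\leq8\) such that, for every nonempty \(T\subsetneq[m]\), two parties observing \(X_T\) and \(X_{T^c}\) have key capacity at least \(\mu-1\) against the same wiretapper.
\end{theorem}

\section{Achievability}\label{sec:ach}
\subsection{Simultaneous keys}
We need slightly more than Theorem~\ref{thm:region} states, namely that certain other terminals can decode as well.

\begin{proposition}\label{prop:ach}
Consider a terminal \(w\) and a set \(V\not\ni w\) of terminals with \(Z\mc X_w\mc X_V\). Put \(V'=V\cup\{w\}\). Suppose that \(R\geq0\) and \(R(T)\leq I(X_T\wedge X_{V'\setminus T}|Z)\) for all \(T\subseteq V\). Then each \(i\in V\) can compute one public message and a key from \(X_i^n\), such that the keys are jointly secret, their rates are arbitrarily close to \(R_i\), and the following holds. Whenever \(D\subseteq V\), \(a\in V'\setminus D\), and \(X_D\mc X_a\mc X_{V'\setminus(D\cup\{a\})}\), terminal \(a\) can recover \(X_D^n\). In particular, \(w\) can recover \(X_V^n\).
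\end{proposition}
\begin{proof}
On subsets of \(V\), the function \(g(T)=H(X_T|X_{V'\setminus T})\) is supermodular and \(f(T)=H(X_T|Z)-R(T)\) is submodular. The Markov condition gives \(g(T)=H(X_T|X_{V'\setminus T},Z)\), so the hypothesis on \(R\) says that \(g\leq f\). Theorem~\ref{thm:frank} provides \(r\) with
\[
H(X_T|X_{V'\setminus T})\leq r(T)\leq H(X_T|Z)-R(T).
\]
In particular, \(r\geq0\).

Fix \(\eta>0\), and put \(s_i=(r_i+R_i-\eta)^+\) and \(t_i=(R_i-\eta)^+\). Terminal \(i\) computes three independent random bin indices \(\Phi_i,\Psi_i,E_i\) of \(X_i^n\), with \(\lfloor n(s_i-t_i)\rfloor\), \(\lfloor nt_i\rfloor\), and \(\lceil2\eta n\rceil\) bits. It announces \(\Phi_i\) and \(E_i\), whose total rate is at least \(r_i+\eta-o(1)\). For \(a,D\) as in the statement and \(T\subseteq D\), we have \(H(X_T|X_{D\setminus T},X_a)=g(T)\). The Slepian--Wolf theorem therefore gives all the decoding claims.

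For nonempty \(T\subseteq\{i:s_i>0\}\), we have \(s(T)\leq H(X_T|Z)-\eta\). Restrict the source law to the event that
\[
P(X_T^n|Z^n)\leq2^{-n(H(X_T|Z)-\eta/2)}\quad\text{for all such }T.
\]
This removes exponentially small mass. By Lemma~\ref{lem:hash}, the tuple \((\Phi,\Psi)\) is exponentially close, on average over the binning, to being uniform and independent of \(Z^n\). By Markov's inequality, one choice of binning has this property and also vanishing decoding error. Fix it.

It remains to account for \(E=(E_i)_{i\in V}\), which has \(e=|V|\lceil2\eta n\rceil\) bits. At an exponentially small cost in variation distance, we may suppose that \(\Psi\) is exactly uniform and independent of \((\Phi,Z^n)\). The probability of guessing \(\Psi_T\) from \((\Phi,Z^n,E)\) is then at most \(2^e\) divided by the size of its range. Hash each \(\Psi_i\) to a key that is shorter by \(e+\lceil\eta n\rceil\) bits, or to the empty key if \(\Psi_i\) is too short. By Lemma~\ref{lem:hash}, applied to the nonempty keys, some choice of hashes makes the keys exponentially close to uniform and independent of \((\Phi,E,Z^n)\). As their length is \(O(n)\), continuity of entropy gives the secrecy condition. Their rates are at least \(R_i-(2|V|+2)\eta-o(1)\).
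\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Achievability is Proposition~\ref{prop:ach} with \(w=1\). Conversely, merge the terminals in \(T\) and those in \(T^c\). The keys indexed by \(T\) form a two-party key, whose rate is at most \(I(X_T\wedge X_{T^c}|Z)\).
\end{proof}

\subsection{One key for all targets}
\begin{lemma}\label{lem:screen}
Every target is outermost or screens an outermost target. If \(\ell=1\), some target screens \(A\). If \(\ell\geq2\), then \(\ell_0\geq2\).
\end{lemma}
\begin{proof}
Screening is transitive, and a terminal that screens another is strictly closer to \(W\). This proves the first claim.

Suppose that \(b\) is the only outermost target. Fix a shortest path from \(W\) to \(b\). It contains every target; let \(w\) be the first. If some target could be reached from \(W\) while avoiding \(w\), we could continue along the fixed path and reach \(b\) while avoiding \(w\). This is impossible, so \(w\) screens \(A\).

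Finally, each of two outermost targets can be reached while avoiding the other.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:ratio}(ii)]
Let \(V\) be the union of the components of \(\cG-w\) that contain a target. It contains no vertex of \(W\), and \(w\) separates it from all remaining vertices. Hence \(Z\mc X_w\mc X_V\), and for \(T\subseteq V\) the mutual information in Proposition~\ref{prop:ach} equals \(c(T)\). The set \(O\) of outermost targets lies in \(V\). Put
\[
\gamma=\min\{c(T):T\subseteq V,\ T\cap O\neq\emptyset\}.
\]
Apply Proposition~\ref{prop:ach} with \(R_b=\gamma/\ell\) for \(b\in O\) and all other rates zero. Truncate the resulting keys \(K^b\) to equal length. Terminal \(w\) fixes \(b_0\in O\) and announces \(K^b\oplus K^{b_0}\) for each other \(b\in O\). The key \(K^{b_0}\) remains secret, and \(w\) and all members of \(O\) know it.

Any other target \(a\) screens some \(b\in O\). Let \(D\) be the component of \(\cG-a\) containing \(b\). It contains no vertex of \(W\). It does not contain \(w\) either, because \(w\) screens \(a\) and so can be reached from \(W\) while avoiding \(a\). Thus \(D\subseteq V\). Since \(a\) separates \(D\) from the remaining vertices, it recovers \(X_D^n\), hence \(K^b\), hence \(K^{b_0}\). We have shown that
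\begin{equation}\label{eq:gamma}
\CW(A)\geq\gamma/\ell .
\end{equation}

Let \(T\) attain \(\gamma\). If \(T\) splits \(A\), then \(\gamma\geq\CP(A)\) by \eqref{eq:cut}. This is always so when \(w\in A\). Suppose from now on that \(A\subseteq T\).

If \(A\) meets two components of \(\cG-w\), let \(T_1\) be the part of \(T\) in one of them. Then \(T_1\) splits \(A\). Also, \(X_{T_1}\) and \(X_{T\setminus T_1}\) are independent given \((X_{T^c},Z)\), because \(w\in T^c\). Therefore
\[
\CP(A)\leq c(T_1)=I(X_{T_1}\wedge X_{T^c}|Z)\leq\gamma .
\]
With \eqref{eq:gamma}, this proves the two cases in which \(\rho\geq1/\ell\) is claimed.

In general, let the terminals in \(T^c\) announce their observations. Since \(Z\mc X_{T^c}\mc X_T\), the terminals in \(T\) can then achieve their private key capacity \(C'\) with side information \(X_{T^c}\). Take a fractional partition of \(T\) that attains \(C'\), and extend it to \([m]\) by giving \(T^c\) weight one. By \eqref{eq:lp},
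\[
\CP(A)\leq C'+H(X_T|Z)-H(X_T|X_{T^c})=C'+\gamma .
\]
Consequently \(\CW(A)\geq\max\{\gamma/\ell,\ \CP(A)-\gamma\}\geq\CP(A)/(\ell+1)\).
\end{proof}

\section{A wiretapper with a list}\label{sec:list}
Let \(X=(X_1,\ldots,X_r)\) have law \(P\), and let \(M=2^\mu\) for a positive integer \(\mu\). The \emph{list wiretapper} observes a list \(Z\) of \(M\) tuples. The true \(X\) occupies a uniformly random position \(\Theta\), and the other entries are independent samples from \(P\). Thus \(\Theta\) is independent of \(Z\), and \(H(X|Z)\leq\mu\). If \(X_i\) is uniform on at least \(M\) values, the expected number of entries whose \(i\)th coordinate equals \(X_i\) is at most two. Hence
\begin{equation}\label{eq:amb}
H(X_i|Z)=\mu-H(\Theta|X_i,Z)\geq\mu-1 .
\end{equation}

In this section, every terminal observes a function of \(X\). Fix a protocol and a key \(K\). The false entries of the lists are independent of \((X^n,\FF,K)\).

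For \(s\subseteq[n]\), write \(X[s]\) for the values of \(X\) at the times in \(s\). For an rv \(Y\), put
\[
p(y|x[s])=\Pr(Y=y\,|\,X[s]=x[s]),\qquad \pi_s(Y)=p(Y|X[s]).
\]
We shall condition on random subsets \(S\) of \([n]\). By Jensen's inequality, rvs \(\varphi_s\geq0\) satisfy
\begin{equation}\label{eq:union}
\EE\log\varphi_S\leq n+\log c\qquad\text{if }\ \EE[\varphi_s\mathbf 1\{S=s\}]\leq c\ \text{ for every }s.
\end{equation}
In particular, \(\beta_s=\Pr(S=s\,|\,Y,X[s])\) satisfies \(\EE\log(1/\beta_S)\leq n\).

Let \(Q\) be the conditional law of \(X^n\) given \((Y,S,X[S])=(y,s,x[s])\). For \(D\subseteq[n]\setminus s\), Bayes' rule gives
\begin{equation}\label{eq:post}
\frac{Q(x[D])}{P^{|D|}(x[D])}\leq\frac{p(y|x[s\cup D])}{\beta_s\,p(y|x[s])}.
\end{equation}

The first lemma identifies the times at which the wiretapper can nearly decode. Ties in all maximizations are broken by a fixed order.

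\begin{lemma}\label{lem:decode}
Let \(\kappa\geq0\), and let \(S\) maximize \(\log\pi_s(\FF)-\kappa|s|\) over \(s\subseteq[n]\). Then
\[
H(X[S]\,|\,\FF,S,Z^n)\leq\log(1+2^{\mu-\kappa})\,\EE|S|+O(\log n).
\]
\end{lemma}
\begin{proof}
Each choice \(\theta\in[M]^S\) of list positions gives a candidate \(y_\theta\) for \(X[S]\). Order the choices by decreasing \(p(\FF|y_\theta)\), and let \(N\) be the rank of the true one. Then \((N,\FF,S,Z^n)\) determines \(X[S]\), and
\[
N\leq\sum_\theta\frac{p(\FF|y_\theta)}{\pi_S(\FF)}.
\]
Condition on \(X^n\), \(\FF\), and the true positions. Suppose that \(\theta\) is wrong exactly at the times in \(D\subseteq S\). At those times, \(y_\theta\) consists of fresh samples from \(P\). The conditional mean of \(p(\FF|y_\theta)\) is therefore \(\pi_{S\setminus D}(\FF)\), which is at most \(2^{-\kappa|D|}\pi_S(\FF)\) by the choice of \(S\).

At most \(M^{|D|}\) choices correspond to each \(D\), so the conditional mean of \(N\) is at most \((1+2^{\mu-\kappa})^{|S|}\). Finally, comparison with the law proportional to \(1/j\) on \([M^n]\) gives \(H(N)\leq\EE\log N+O(\log n)\). Jensen's inequality completes the proof.
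\end{proof}

At the other times we bound the key by the total correlation
\[
\tau(Y)=\sum_{i=1}^rH(X_i^n|Y)-H(X^n|Y)\geq0 .
\]

\begin{lemma}\label{lem:tc}
Suppose that \(a\) of the rvs \(X_1,\ldots,X_r\) are observations of targets. Then, for any rv \(G\),
\[
(a-1)H(K|\FF,G)\leq\tau(\FF,G)-\tau(\FF,K,G)+o(n).
\]
\end{lemma}
\begin{proof}
The difference of the two total correlations is \(\sum_iI(K\wedge X_i^n|\FF,G)-I(K\wedge X^n|\FF,G)\). By Lemma~\ref{lem:protocol}(ii), \(a\) of the summands are at least \(H(K|\FF,G)-o(n)\). The others are nonnegative, and the subtracted term is at most \(H(K|\FF,G)\).
\end{proof}

\section{Counterexamples on graphs}\label{sec:graphs}
\subsection{Two basic sources}
\begin{proposition}[A star]\label{prop:star}
Let \(r\geq2\), let \(X=(X_1,\ldots,X_r)\) be uniform on \([M]^r\), and let \(Z\) be the list wiretapper. Suppose that some terminal observes \(X\), that each \(X_i\) is the observation of some target, and that every target observes either \(X\) or one \(X_i\). The other terminals may observe any functions of \(X\). Then
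\[
\CP(A)\geq\mu-1,\qquad \CW(A)\leq\frac\mu r+3 .
\]
\end{proposition}
\begin{proof}
In \eqref{eq:lp}, only sets \(B\) containing a fixed terminal that observes \(X\) contribute to the sum. Their total weight is one, and each \(B^c\) contains a target. Thus
\begin{equation}\label{eq:starP}
\CP(A)\geq H(X|Z)-\max_iH(X|X_i,Z)=\min_iH(X_i|Z),
\end{equation}
which is at least \(\mu-1\) by \eqref{eq:amb}.

For the converse, take \(S\) from Lemma~\ref{lem:decode} with \(\kappa=(r-1)\mu/r\). Put \(G=(S,X[S])\) and \(t=n-\EE|S|\). Since \(H(S)\leq n\),
\[
H(G|\FF,Z^n)\leq n+\Bigl(\frac\mu r+1\Bigr)(n-t)+o(n).
\]
The choice of \(S\) gives \(\pi_{[n]}(\FF)\leq2^{\kappa(n-|S|)}\pi_S(\FF)\). Apply \eqref{eq:post} with \(Y=\FF\) and \(D=[n]\setminus S\), and then \eqref{eq:union}. This gives
\[
H(X^n|\FF,G)\geq(r\mu-\kappa)t-n .
\]
Also \(H(X_i^n|\FF,G)\leq\mu t\) for each \(i\). Therefore \(\tau(\FF,G)\leq\kappa t+n\), and Lemma~\ref{lem:tc} with \(a=r\) yields
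\[
H(K|\FF,G)\leq\frac\mu r\,t+n+o(n).
\]
Adding the two estimates, we obtain
\[
\log|\cK|-o(1)\leq H(K|\FF,Z^n)\leq H(G|\FF,Z^n)+H(K|\FF,G)\leq\Bigl(\frac\mu r+3\Bigr)n+o(n).\qedhere
\]
\end{proof}

The second source is an instance of the independent-erasure model of Maurer and Wolf \cite{MW}.

\begin{proposition}[A path]\label{prop:path}
There are rvs \(Z_1\mc X_1\mc X_2\mc Z_2\) for which, with \(Z=(Z_1,Z_2)\), the two-terminal capacities satisfy \(\CW=0<I(X_1\wedge X_2|Z)=\CP\).
\end{proposition}
\begin{proof}
Let \(X_1,X_2\) be uniform bits that agree with probability \(2/3\). Obtain \(Z_i\) by erasing \(X_i\) with probability \(1/2\), independently for \(i=1,2\). Then \(I(X_1\wedge X_2|Z)=I(X_1\wedge X_2)/4>0\).

Form \(J\) from \(Z\) by merging the values \((0,1)\), \((1,0)\), and the double erasure into a single value \(*\). Each pair \((x_1,x_2)\) occurs together with \(J=*\) with probability \(1/12\). Every other value of \(J\) determines one of the bits. Hence \(\CW\leq I(X_1\wedge X_2|J)=0\).
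\end{proof}

\subsection{Placing the sources on a graph}
\begin{lemma}\label{lem:lift}
Let \(P_1,\ldots,P_q\) be disjoint connected vertex sets of \(\cG\). Let \(\mathcal H\) be a graph on \([q]\) such that \(P_i\) and \(P_j\) are adjacent in \(\cG\) for each edge \(ij\) of \(\mathcal H\). If \((Y_1,\ldots,Y_q)\) is an MRF on \(\mathcal H\), then assigning \(Y_i\) to every vertex of \(P_i\), and constants elsewhere, gives an MRF on \(\cG\).
\end{lemma}
\begin{proof}
Let \(B\) separate \(S\) from \(S'\) in \(\cG\). Let \(\bar B\) index the sets \(P_i\) meeting \(B\), and let \(\bar S\) and \(\bar S'\) index the other sets meeting \(S\) and \(S'\). A path in \(\mathcal H\) from \(\bar S\) to \(\bar S'\) avoiding \(\bar B\), even one of length zero, would give a path in \(\cG\) from \(S\) to \(S'\) avoiding \(B\). Hence \(Y_{\bar S}\mc Y_{\bar B}\mc Y_{\bar S'}\). Now \(X_B\) and \(Y_{\bar B}\) determine each other, while \(X_S\) and \(X_{S'}\) are functions of \(Y_{\bar S\cup\bar B}\) and \(Y_{\bar S'\cup\bar B}\).
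\end{proof}

Since \(\Gamma\) is connected, disjoint nonempty connected subsets of \(\Gamma\) can be enlarged, one adjacent vertex at a time, to a partition of \(\Gamma\) into connected sets.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}(i)]
By Menger's theorem, \(\Gamma\) contains two disjoint paths from the neighbors of \(W\) to \(A\). Enlarge them to a partition of \(\Gamma\) into connected sets \(P_1,P_2\). These sets are adjacent, each contains a target, and each \(P_i\) has a neighbor \(z_i\in W\).

Use the source of Proposition~\ref{prop:path}, giving \(X_i\) to \(P_i\) and \(Z_i\) to \(z_i\). If \(z_1=z_2\), give this vertex both \(Z_1\) and \(Z_2\). Lemma~\ref{lem:lift} applies, with \(\mathcal H\) a path or a triangle. Merging terminals shows that \(\CW(A)=0\). When \(Z\) is known to all, one hash of \(X_2^n\) lets all of \(P_1\) decode, so \(\CP(A)\geq I(X_1\wedge X_2|Z)>0\).
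\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ratio}(ii)]
We may assume that \(r=\ell_0\geq2\). Choose targets \(b_1,\ldots,b_r\) and paths as in the definition of \(\ell_0\), each path meeting \(W\) only in its first vertex. All the paths contain \(w\), so \(w\) is none of the \(b_i\). The union \(P_0\) of their interiors is therefore connected. It is adjacent to every \(b_i\) and to some \(z\in W\).

Enlarge \(P_0,\{b_1\},\ldots,\{b_r\}\) to a partition \(P_0,\ldots,P_r\) of \(\Gamma\) into connected sets. Give \(X\) to \(P_0\), give \(X_i\) to \(P_i\), and give the list \(Z\) to \(z\). These rvs form an MRF on the star with center \(P_0\), so Lemma~\ref{lem:lift} applies. By Proposition~\ref{prop:star},
\[
\rho\leq\frac{\mu/r+3}{\mu-1}\quad\text{for every }\mu\geq2 .
\]
Let \(\mu\to\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
If \(\ell=1\), Lemma~\ref{lem:screen} gives a target \(w\) that screens \(A\). Every set in the definition of \(\gamma\) then splits \(A\). By \eqref{eq:gamma} and \eqref{eq:cut},
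\[
\CW(A)\geq\gamma\geq\min_{T\text{ splits }A}c(T)\geq\CP(A)\geq\CW(A).
\]
If \(\ell\geq2\), then \(\ell_0\geq2\), and Theorem~\ref{thm:ratio} gives \(\rho\leq1/2\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
For (i), take the complete graph on \([m]\) and add one wiretapper vertex adjacent only to \(w\). Its MRFs are exactly the stated sources, and \(\ell=\ell_0=|A\setminus\{w\}|\).

For (ii), suppose that some terminal screens \(A\), and choose such a terminal \(w\) farthest from \(W\). Either \(w\in A\) or \(A\) meets two components of \(\cG-w\), since otherwise a neighbor of \(w\) would be a farther choice. Thus \(\rho\geq1/\ell\). The unique path from \(w\) to an outermost target contains no other outermost target, and a path from \(W\) meets no target before \(w\). Hence \(\ell_0\geq\ell\), and \(\rho\leq1/\ell\).
\end{proof}

\section{A large key across every bipartition}\label{sec:cuts}
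In the star, one terminal knows the entire source and can send suitable hashes. We now choose a source for which short messages from any terminal are of almost no use to the other two.

Put \(L=\mu(2\mu+1)\), and choose a prime \(q\) with \(d:=(q-1)/2\geq2^{3L}\). Let \(\HH=\mathrm{SL}_2(\mathbb Z/q\mathbb Z)\). Every nontrivial irreducible complex representation of \(\HH\) has dimension at least \(d\); see \cite{Gowers}. Let \(X_1,X_2\) be independent and uniform on \(\HH\), let \(X_3=X_1X_2\), and let \(Z\) be the list wiretapper for \(X=(X_1,X_2,X_3)\).

We need Gowers's mixing estimate in a product form.

\begin{lemma}\label{lem:mix}
Let \(h_1,h_2,h_3\) be real functions on \(\HH^N\), and let \(h_i^D\) be the average of \(h_i\) over the coordinates outside \(D\). For independent uniform \(x,y\in\HH^N\),
\[
\EE\,h_1(x)h_2(y)h_3(xy)\leq\sum_{D\subseteq[N]}d^{-|D|/2}\prod_{i=1}^3\|h_i^D\|_2,
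\]
where the norms are taken with respect to the uniform probability measure.
\end{lemma}
\begin{proof}
For an irreducible unitary representation \(\sigma\) of dimension \(d_\sigma\), put \(\hat h(\sigma)=\EE\,h(x)\sigma(x)\). The left side equals
\[
\sum_\sigma d_\sigma\operatorname{Tr}\bigl(\hat h_1(\sigma)\hat h_2(\sigma)\hat h_3(\sigma)^*\bigr),
\]
and Parseval's identity reads \(\sum_\sigma d_\sigma\|\hat h(\sigma)\|_{\mathrm{HS}}^2=\|h\|_2^2\).

Each \(\sigma\) is a tensor product of irreducible representations of \(\HH\). Consider those whose factors are nontrivial exactly on \(D\). They satisfy \(d_\sigma\geq d^{|D|}\), and their Fourier coefficients do not change when \(h_i\) is replaced by \(h_i^D\). Thus \(\|\hat h_1(\sigma)\|_{\mathrm{HS}}\leq d^{-|D|/2}\|h_1^D\|_2\). Bound each trace by the product of the three Hilbert--Schmidt norms, and apply Cauchy--Schwarz and Parseval to the last two factors.
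\end{proof}

\begin{proposition}\label{prop:group}
For this three-terminal source, \(\CW(A)\leq8\) for every \(A\subseteq[3]\) with \(|A|\geq2\).
\end{proposition}
\begin{proof}
Fix a protocol and a key. By Lemma~\ref{lem:protocol}, \(\log|\cK|\leq\mu n+o(n)\). Put \(Y=(\FF,K)\). Let \(S_0\) be the set of Lemma~\ref{lem:decode} with \(\kappa=\mu\). Let \(S\) maximize \(\log\pi_s(Y)-L|s|\) over the sets \(s\supseteq S_0\). Both sets are functions of \((Y,X^n)\). Put \(G=(S,X[S])\) and \(t=n-\EE|S|\).

\emph{Step 1: the wiretapper nearly knows \(G\).}
Write \(\pi_s(Y)=\pi_s(\FF)\alpha_s\), where \(\alpha_s\) is the conditional probability of the actual key given \((\FF,X[s])\). Then \(\alpha_s\leq1\) and \(\EE[1/\alpha_s]\leq|\cK|\). The definitions of \(S\) and \(S_0\) give
\[
L|S\setminus S_0|\leq\log\frac{\pi_S(Y)}{\pi_{S_0}(Y)}\leq\log\frac{\pi_S(\FF)}{\pi_{S_0}(\FF)}+\log\frac1{\alpha_{S_0}}\leq\mu n+\log\frac1{\alpha_{S_0}} .
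\]
By \eqref{eq:union}, \(L\,\EE|S\setminus S_0|\leq(2\mu+1)n+o(n)\). Hence \(\mu\,\EE|S\setminus S_0|\leq n+o(n)\).

The pair \((S_0,S)\) can be described with \(2n\) bits. Lemma~\ref{lem:decode} applies to \(X[S_0]\), and each further symbol of \(X[S]\) is described by its position in the list. Therefore
\begin{equation}\label{eq:step1}
H(G|\FF,Z^n)\leq2n+\EE|S_0|+\mu\,\EE|S\setminus S_0|+o(n)\leq4n+o(n).
\end{equation}

\emph{Step 2: discussion cannot create total correlation.}
Fix a value \((f,s,x[s])\) of \((\FF,G)\), and put \(N=n-|s|\). Let \(Q\) be the conditional law of the symbols outside \(s\). Let \(\tilde p(f|x[s])\) be the probability of the transcript \(f\) when those symbols are replaced by independent uniform elements of \(\HH^3\). By Lemma~\ref{lem:protocol}(i), the law
\[
\tilde Q(x[s^c])=|\HH|^{-3N}\,\frac{\prod_ig_i(f,x_i)}{\tilde p(f|x[s])},\qquad s^c=[n]\setminus s,
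\]
is a product across the three terminals. The total correlation of \(Q\) is its divergence from the nearest such product, so it is at most \(D(Q\|\tilde Q)\).

Use \eqref{eq:post} with \(\FF\) in place of \(Y\), so that \(\beta_s=\Pr(S=s|\FF,X[s])\). On the support of \(Q\),
\[
\frac Q{\tilde Q}\leq|\HH|^N\varphi_s,\qquad \varphi_s=\frac{\tilde p(f|x[s])}{\beta_s\,p(f|x[s])}.
\]
Since \(\sum_f\tilde p(f|x[s])=1\), we have \(\EE[\varphi_s\mathbf1\{S=s\}]\leq1\). By \eqref{eq:union},
\begin{equation}\label{eq:step2}
\tau(\FF,G)\leq t\log|\HH|+n .
\end{equation}

\emph{Step 3: revealing the key removes little total correlation.}
Now fix a value \((y,s,x[s])\) of \((Y,G)\). Let \(Q\) be the conditional law of the \(N=n-|s|\) remaining symbols, and put \(\beta_s=\Pr(S=s|Y,X[s])\). Let \(D\subseteq[n]\setminus s\). If \(Q(x[D])>0\), then some sequence extending \(x[s\cup D]\) has \(S=s\) when \(Y=y\). The definition of \(S\) then gives
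\[
p(y|x[s\cup D])\leq2^{L|D|}p(y|x[s]).
\]
By \eqref{eq:post}, the marginal of \(Q\) on \(D\) has density at most \(2^{L|D|}/\beta_s\) with respect to \(P^{|D|}\).

Let \(h_i\) be the density of terminal \(i\)'s marginal of \(Q\) with respect to the uniform law on \(\HH^N\). Then \(h_i^D\) has mean one and is also bounded by \(2^{L|D|}/\beta_s\). Hence \(\|h_i^D\|_2^2\leq2^{L|D|}/\beta_s\). Since \(d\geq2^{3L}\), Lemma~\ref{lem:mix} gives
\[
\EE_{P^N}[h_1h_2h_3]\leq\beta_s^{-3/2}\sum_D\bigl(2^{3L}/d\bigr)^{|D|/2}\leq2^n\beta_s^{-3/2}.
\]
The law \(P^N\) is uniform on \(|\HH|^{2N}\) points. By Jensen's inequality, the total correlation of \(Q\) is therefore
\[
N\log|\HH|+D(Q\|P^N)-\EE_Q\log(h_1h_2h_3)\geq N\log|\HH|-\log\EE_{P^N}[h_1h_2h_3].
\]
Averaging and using \eqref{eq:union}, we obtain
\begin{equation}\label{eq:step3}
\tau(\FF,K,G)\geq t\log|\HH|-\tfrac52n .
\end{equation}

Lemma~\ref{lem:tc}, with \eqref{eq:step2} and \eqref{eq:step3}, gives \(H(K|\FF,G)\leq\frac72n+o(n)\). Adding \eqref{eq:step1} yields \(H(K|\FF,Z^n)\leq\frac{15}2n+o(n)\).
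\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuts}]
Divide the \(m\) terminals into three nonempty groups, at least two of which contain a target. Give \(X_i\) to every terminal in the \(i\)th group. Merging the groups and applying Proposition~\ref{prop:group} gives \(\CW(A)\leq8\).

In any bipartition, one side meets two groups and therefore knows all of \(X\). The other side knows some \(X_i\). Hashing \(X_i^n\) gives the two sides a key of rate \(H(X_i|Z)\), which is at least \(\mu-1\) by \eqref{eq:amb}.
\end{proof}

\begin{remark}
The single-letter bound of \cite{GA} is the infimum, over auxiliary rvs \(J\), of
\[
\CP(A|J)+\sup_{(U,V)\mc X\mc(J,Z)}\bigl[I(U\wedge J|V)-I(U\wedge Z|V)\bigr],
\]
where \(\CP(A|J)\) is \eqref{eq:lp} with \(J\) in place of \(Z\). Put \(h=\min_iH(X_i|J)\). Taking \(U=X_i\) and \(V\) constant shows that, in both of our list examples, the supremum is at least \((\mu-1-h)^+\).

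For the star, \(\CP(A|J)\geq h\) as in \eqref{eq:starP}, so the bound is at least \(\mu-1\). For the group source with \(A=[3]\), we have \(\CP(A|J)\geq h/2\), by the partition formula and the fact that any two terminals determine the third. The bound is then at least \((\mu-1)/2\), while the capacity is at most 8.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
We have characterized the graphs and target sets for which the private key bound is always the wiretap secret key capacity, and those for which it is correct within a constant factor. We have also shown that, in general, the key capacity of three terminals is not controlled by their two-party capacities. We do not obtain a formula for \(\CW(A)\) when the bound fails. Three more specific questions remain.

First, when the wiretapper is behind a helper, Corollary~\ref{cor:sharp} leaves the worst-case ratio between \(1/(|A|+1)\) and \(1/|A|\).

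Second, \(\ell_0\) can be much smaller than \(\ell\) on graphs with cycles. The exact value of \(\rho\) for such graphs is not determined by Theorem~\ref{thm:ratio}.

Finally, our converse method loses a constant number of bits per symbol, so it cannot show that a capacity is zero. We do not know whether three targets can have a positive key rate across every bipartition and yet a joint capacity of exactly zero.

\end{document}
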